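\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Comparing Quantum Encoding Techniques\\ Under Heavy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum machine learning starts by turning classical data into quantum states, and those states are exposed to noise. Experiments have compared basis, rotation and amplitude encoding on a few qubits. This paper compares them with every possible encoding, by counting the noisy qubits needed to evaluate any quadratic classifier on $d$ features. Under constant noise all three standard methods need polynomially many. For erasure or amplitude damping with survival probability $q$, the optimum is shown to be $\Theta(\log d)$ if $q>1/2$, to be $\log^2 d$ up to a $\log\log d$ factor if $q=1/2$, and to be $2^{\Theta(\sqrt{\log d})}$ if $q<1/2$. The last bound is attained by a concatenated one-hot encoding. A superpolynomial saving over classical data therefore survives every fixed loss rate, even where the quantum capacity is zero. Depolarizing noise behaves differently: below visibility $2/3$, every encoding needs $d^{\Omega(1)}$ qubits. The lower bounds allow arbitrary entangled encodings that depend nonlinearly on the data, and arbitrary collective measurements.
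\end{abstract}

\section{Introduction}

\subsection{Quantum Computing}
A register of $n$ qubits is described by $2^n$ amplitudes, so a few qubits can represent a long list of features. How much of this saving remains on a real device depends on the noise. Here noise is a channel $\N$ from a qubit to a finite-dimensional system $B$, applied independently to each qubit. Three examples are used.
\begin{itemize}
\item \textbf{Erasure} $\mathcal E_q$ delivers the qubit with probability $q$, and otherwise replaces it by a flag.
\item \textbf{Amplitude damping} $\mathcal A_q$ lets $\ket1$ decay to $\ket0$ with probability $1-q$.
\item \textbf{Depolarizing noise} with visibility $\lambda$ is $\mathcal D_\lambda(\rho)=\lambda\rho+(1-\lambda)I/2$.
\end{itemize}
A channel $\N$ is \emph{antidegradable} if some channel $T$ with output $B\otimes B$ has both marginals equal to $\N$. Such a channel has zero quantum capacity. Examples are $\mathcal E_q$ and $\mathcal A_q$ for $q\le1/2$, and $\mathcal D_\lambda$ for $0\le\lambda\le2/3$ \cite{BDS,Bruss}.

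Throughout, $\log$ has base two, $\|\cdot\|$ is the operator norm and $\N^\dagger$ is the adjoint channel. Asymptotic statements are for a fixed channel as $d\to\infty$.

\subsection{Hybrid Quantum Classical Neural Networks}
A hybrid classifier applies a trained circuit to encoded data and measures the result. Munikote \cite{Munikote} tested three encodings in the QuClassi architecture \cite{QuClassi} with two data qubits. Rotation encoding was the most accurate, at about 95\%, and amplitude encoding was the most stable under noise, at about 86\%. Noise robustness of particular encodings is also studied in \cite{LaRose,Survey}. These comparisons leave open how the ranking scales with the number of features, and whether some other encoding does better.

Suppose a unit vector $x\in\mathbb R^d$ is stored in the amplitudes of a state. Any circuit followed by a $\pm1$ measurement then has expectation
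\[
x^TWx,\qquad W=W^T,\quad \|W\|\le1,
\]
and every such $W$ arises from a measurement. These are the \emph{quadratic classifiers}. They include the difference of two swap-test fidelities. Without noise, a few copies of a $\lceil\log d\rceil$-qubit state suffice to evaluate them, while a classical record of $x$ needs about $\sqrt d$ bits \cite{GKKRW,GS}. The same separation underlies the advantage in distributed inference found in \cite{Gilboa}.

\subsection{Quantum Encoding}
An encoding is any map $x\mapsto\rho_x$ from data to states of $m$ qubits. If a circuit is run for several shots, the qubits of all shots count towards $m$.

\subsubsection{Basis Encoding}
A bit string computed from $x$ is stored as a computational basis state.

\subsubsection{Rotation Encoding}
Each qubit is rotated by angles computed from $x$. Like basis encoding, this gives a product state.

\subsubsection{Amplitude Encoding}
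Each shot uses $n=\lceil\log d\rceil$ qubits in the state $\ket x=\sum_a x_a\ket a$, with $a$ written in binary.

\subsubsection{Concatenated One-Hot Encoding}
This is the encoding constructed here. The state $\ket x$ is placed in a stabilizer code whose qubits are grouped into about $\sqrt{\log d}$ registers. Each register is then rewritten as a single excitation spread over many positions. The code usually fails under heavy loss, but failure is announced, and enough copies are stored for some to succeed.

\subsection{Error Mitigation}
Dynamical decoupling, as used in \cite{Munikote}, reduces the noise itself. In the present model $\N$ stands for whatever noise remains. Error correction can remove that noise at constant overhead when the quantum capacity is positive.

For antidegradable channels, the known limits concern an \emph{unknown} input state. Morgan and Winter proved a pretty strong converse \cite{MW}. Kondra et al.\ proved that the fidelity decays exponentially at every positive rate \cite{Kondra}, and strong converses for all finite-dimensional channels followed \cite{CT,BT}. Castro-Landolt, Ahmed and Smith found the best limiting fidelity for a system of fixed dimension under heavy erasure \cite{CAS}.

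These results do not settle the encoding problem. A data encoder knows $x$, so it may prepare many copies or any other state depending on $x$, and the receiver only has to produce a label. For $q<1/2$ or $\lambda<2/3$, the best earlier bounds that I know are $\Omega(\log d)$ from below and a power of $d$ from above.

\subsection{Metrics}
\textbf{Accuracy}: An encoding is \emph{universal} for $\N$ if every quadratic classifier $W$ has a measurement on $\N^{\otimes m}(\rho_x)$ that returns the sign of $x^TWx$ with probability at least $2/3$, for all unit vectors $x$ with $|x^TWx|\ge1/4$. The encoding cannot depend on $W$. Preparation and measurement are unrestricted and ideal.

\medskip\noindent
\textbf{Qubit cost}: $m_\N(d)$ is the least $m$ for which a universal encoding exists. Equivalently, it is the number of uses of $\N$ needed by a one-way communication protocol for this classification problem.

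\section{Methods and Results}
The two main results bound the qubit cost over all encodings.

\begin{theorem}\label{thm:loss}
Let $\N$ be $\mathcal E_q$ or $\mathcal A_q$, with $0<q<1$.
\begin{enumerate}
\item[(a)] If $q>1/2$, then $m_\N(d)=\Theta(\log d)$.
\item[(b)] If $q=1/2$, then $m_\N(d)$ is $O(\log^2d)$ and $\Omega(\log^2d/\log\log d)$.
\item[(c)] If $q<1/2$ and $\ell=\log\frac{1-q}{q}$, then
\[
\Big(\tfrac1{\sqrt2}-o(1)\Big)\sqrt{\ell\log d}\ \le\ \log m_\N(d)\ \le\ \big(2+o(1)\big)\sqrt{\ell\log d}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:anti}
Every antidegradable channel has $m_\N(d)=\Omega(\log^2d/\log\log d)$. Suppose further that
\begin{equation}\label{eq:interior}
\N=(1-\varepsilon)\N'+\varepsilon\mathcal R,\qquad 0<\varepsilon\le1,
\end{equation}
where $\N'$ is antidegradable and $\mathcal R$ outputs the maximally mixed state. Then $m_\N(d)=d^{\Omega(1)}$. In particular, $m_{\mathcal D_\lambda}(d)=d^{\Theta(1)}$ for $0<\lambda<2/3$.
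\end{theorem}

Table~\ref{tab:cost} sets these results beside the standard methods, which are treated in Section~\ref{sec:standard}. Section~\ref{sec:code} constructs the encodings. The lower bounds have two steps: Section~\ref{sec:array} shows that antidegradable noise shrinks the norm of large arrays of operators, and Section~\ref{sec:reduction} shows that successful classification limits this shrinkage.

\begin{table}[h!]
\centering
\caption{Qubit Cost of Encoding Methods}\label{tab:cost}
\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Noise}&\textbf{Basis, rotation}&\textbf{Amplitude}&\textbf{Best encoding}\\
\hline
Loss, $1/2<q<1$&$\Omega(\sqrt d/\log d)$&$d^{\Omega(1)}$&$\Theta(\log d)$\\
Loss, $q=1/2$&$\Omega(\sqrt d/\log d)$&$d^{\Omega(1)}$&$(\log d)^{2-o(1)}$\\
Loss, $0<q<1/2$&$\Omega(\sqrt d/\log d)$&$d^{\Omega(1)}$&$2^{\Theta(\sqrt{\log d})}$\\
Depolarizing, $0<\lambda<2/3$&$\Omega(\sqrt d/\log d)$&$d^{\Omega(1)}$&$d^{\Theta(1)}$\\
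\hline
\end{tabular}
\end{table}

\subsection{The Standard Encodings}\label{sec:standard}
The baselines follow from known results and short calculations.

\textbf{Basis and rotation.} Any universal encoding by separable states needs $m=\Omega(\sqrt d/\log d)$, even without noise. The encoder could sample a pure product component and describe each qubit to trace distance $1/(20m)$. This gives a classical protocol with $O(m\log m)$ bits and error at most $1/3+1/20$.

Now consider the partial matching problem of \cite{GKKRW}, which needs $\Omega(\sqrt d)$ one-way classical bits. The sender has $x\in\{\pm d^{-1/2}\}^d$. The receiver has $d/4$ disjoint pairs $ij$ with signs $w_{ij}$, and must find the promised common sign of the numbers $w_{ij}x_ix_j$. This is a quadratic classifier with $W=\sum w_{ij}(e_ie_j^T+e_je_i^T)$ and $x^TWx=\pm1/2$. Hence $m\log m=\Omega(\sqrt d)$.

Conversely, Gosset and Smolin give a randomized description of $x$ with $\sqrt d\,\mathrm{polylog}\,d$ bits from which any fixed $x^TWx$ can be estimated to constant error with high probability \cite{GS}. Protected by a classical code, it gives a universal basis encoding of that size for each of the three channels, provided $q,\lambda>0$.

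\textbf{Amplitude.} Take $d=2^n$ and the two inputs $(\ket{0^n}\pm\ket{1^n})/\sqrt2$. The classifier $W=\ket{0^n}\bra{1^n}+\ket{1^n}\bra{0^n}$ gives them the values $\pm1$. The three channels multiply $\ket0\bra1$ by $c=q$, $\sqrt q$ and $\lambda$ respectively, so the noisy states have trace distance $c^n$. Accuracy $2/3$ requires trace distance $1/3$, and therefore at least $d^{\log(1/c)}/3$ shots.

\textbf{Any encoding.} There are $2^{\Omega(d)}$ unit vectors with pairwise inner products of magnitude at most $1/2$. Any two of them, $x$ and $x'$, get opposite labels from $W=xx^T-x'x'^T$, so their encodings have trace distance at least $1/3$. By a volume bound, $m$ qubits have at most $2^{O(4^m)}$ such states. Thus $m_\N(d)=\Omega(\log d)$ for every channel.

\subsection{Encodings That Tolerate Loss}\label{sec:code}
The dual-rail code $\ket0\mapsto\ket{10}$, $\ket1\mapsto\ket{01}$ turns two uses of $\mathcal A_q$ into one use of $\mathcal E_q$ \cite{Duan}. Hence
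\begin{equation}\label{eq:rail}
m_{\mathcal A_q}(d)\le2\,m_{\mathcal E_q}(d).
\end{equation}
It suffices to prove the upper bounds of Theorem~\ref{thm:loss} for erasure, and the lower bounds for damping. The first ingredient is the standard random stabilizer code.

\begin{lemma}\label{lem:stab}
Let $Z$ be a random set of erased positions among $P\ge n$ qubits, with any distribution. Some code of $n$ qubits into $P$ qubits corrects $Z$ exactly with probability at least $\frac12\Pr[\,2|Z|\le P-n-1\,]$.
\end{lemma}
\begin{proof}
Choose a uniformly random stabilizer group with $P-n$ independent generators. A fixed nonidentity Pauli operator commutes with it with probability $(2^{P+n}-1)/(4^P-1)\le2^{n-P}$. If $2|Z|\le P-n-1$, a union bound shows that, with probability at least $1/2$, no such operator on $Z$ commutes with it. In that case $Z$ is correctable. Now average over $Z$.
\end{proof}

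The receiver sees $Z$ and knows whether decoding succeeded. Suppose that one block returns $\ket x$ with probability $p_0$. Then $O(1/p_0)$ blocks return at least $100$ copies with probability at least $9/10$. Measuring $\{(I\pm W)/2\}$ on these copies and taking the majority errs with probability at most $e^{-100/32}<1/20$. The encoding is therefore universal.

For $q>1/2$, taking $P$ to be a large constant times $n$ makes $p_0$ constant. For $q=1/2$, take $P=n^2$. The threshold in Lemma~\ref{lem:stab} is then about one standard deviation from the mean of $|Z|$, so $p_0$ is again bounded below. This proves the upper bounds in (a) and (b).

For $q<1/2$ this code alone gives an exponentially small $p_0$. The remedy is to make many qubits survive or fail together.

\begin{lemma}\label{lem:onehot}
With $2^bR$ uses of $\mathcal E_q$, one can exactly simulate an erasure channel on a $b$-qubit register whose survival probability is at least $q-\sqrt{b/R}$.
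\end{lemma}
\begin{proof}
Arrange the qubits in $2^b$ groups of size $R$, and encode
\[
\ket a\longmapsto\frac1{\sqrt R}\sum_{r=1}^R\ket{1_{a,r}},
\]
where $\ket{1_{a,r}}$ has a $1$ at position $r$ of group $a$ and $0$ elsewhere. Let $R_a$ positions of group $a$ survive, and put $R'=\min_aR_a$. The receiver selects $R'$ surviving positions from every group and measures whether the selected qubits are all $0$.

With probability $R'/R$, whatever the input, they are not. On this outcome all other qubits, including the erased ones, are in $\ket0$. The selected qubits hold the input in the same code with $R'$ in place of $R$, so it is recovered exactly. On the other outcome the receiver discards the block and declares an erasure.

Each $R_a-qR$ is sub-Gaussian with variance proxy $R/4$. Hence $\E R'\ge qR-\sqrt{R\ln(2^b)/2}\ge qR-\sqrt{Rb}$.
\end{proof}

Now let $q<1/2$ and choose
\[
k=\big\lceil\sqrt{n/\ell}\,\big\rceil,\qquad b=\Big\lceil\frac{n+1}k\Big\rceil,\qquad g=\Big\lceil\frac{k+2}{1-2q}\Big\rceil,\qquad R=\Big\lceil\frac{bg^2}{q^2}\Big\rceil.
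\]
Encode $\ket x$ in $P=gb$ qubits by Lemma~\ref{lem:stab}, split these into $g$ registers, and send each register by Lemma~\ref{lem:onehot}. The registers survive independently, each with probability at least $q(1-1/g)$. If $s$ of them survive and $2s-g\ge k$, then $2|Z|=2(g-s)b\le P-n-1$.

Let $s$ be a mode of the binomial distribution with parameters $g$ and $1-q$. Then $|s-g(1-q)|\le1$, so $k\le2s-g\le k+5$, and
\[
\binom gs q^s(1-q)^{g-s}=2^{-\ell(2s-g)}\binom gs(1-q)^sq^{g-s}\ge\frac{2^{-\ell(k+5)}}{g+1}.
\]
Lowering the survival probability from $q$ to $q(1-1/g)$ reduces the chance of at least $s$ survivors by a factor no worse than $(1-1/g)^g\ge1/4$. Therefore $p_0\ge2^{-\ell(k+5)}/(8(g+1))$. A block has $g2^bR$ qubits, so
\[
\log m_{\mathcal E_q}(d)\le b+\ell k+O(\log n)=2\sqrt{\ell n}+O(\log n).
\]
This is the upper bound in (c).

\subsection{How Noise Shrinks Arrays of Operators}\label{sec:array}
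Write $\Phi=(\N^\dagger)^{\otimes m}$. Call an array $(A_{ij})_{i\in\mathcal I,j\in\mathcal J}$ of operators on $B^{\otimes m}$ \emph{normalized} if
\[
\sum_{i,j}A_{ij}^\dagger A_{ij}\le I\qquad\text{and}\qquad\sum_{i,j}A_{ij}A_{ij}^\dagger\le I.
\]
Call $\kappa\in(0,1]$ \emph{admissible} for $(\N,m,d)$ if, for every normalized array and every $\Delta\ge\max\{\sqrt d,\min(|\mathcal I|,|\mathcal J|)\}$, the block matrix $[\Phi(A_{ij})]$ satisfies
\begin{equation}\label{eq:adm}
\big\|[\Phi(A_{ij})]\big\|^2\le e\,\Delta^{1-\kappa}.
\end{equation}

\begin{proposition}\label{prop:array}
The following values are admissible, where $C\ge1$ depends only on $\N$.
\begin{enumerate}
\item[(i)] $\kappa=\min\{1/8,\ \ln d/(32Cm)\}$, if $\N$ is antidegradable.
\item[(ii)] $\kappa=\min\{1,\ \ell/\log(4Cm)\}$, if $\N=\mathcal A_q$ with $0<q<1/2$.
\item[(iii)] A positive constant depending only on $\N$, if $\N$ has the form \eqref{eq:interior}.
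\end{enumerate}
\end{proposition}

The proof writes the left side of \eqref{eq:adm} as one value of a polynomial. The polynomial is at most $\Delta$ on a complex ball, and is much smaller near a point supplied by antidegradability. Complex analysis carries this smallness to the center of the ball.

\subsubsection{The Polynomial}
Taking adjoints if necessary, assume $|\mathcal I|\le|\mathcal J|$. Each block row of $\mathbf A=[A_{ij}]$ has norm at most one, so $\|\mathbf A\|^2\le|\mathcal I|\le\Delta$.

Let $\Lambda$ be a bilinear map from pairs of operators on $B$ to operators on a qubit. Its tensor power is defined factor by factor on product operators. Fix vectors $\xi_i$ on $m$ qubits with $\sum_i\|\xi_i\|^2=1$, and set
\[
F(\Lambda)=\sum_{i,i',j}\bra{\xi_i}\Lambda^{\otimes m}(A_{ij},A_{i'j}^\dagger)\ket{\xi_{i'}}.
\]
This is a polynomial in the coefficients of $\Lambda$. For $\Lambda_0(M,M')=\N^\dagger(M)\N^\dagger(M')$, it equals $\|[\Phi(A_{ij})]^\dagger\xi\|^2$. So it is enough to bound $F(\Lambda_0)$, uniformly in $\xi$.

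Let $V:\mathbb C^2\to B\otimes E$ be a Stinespring isometry of $\N$, and put $\Pi=I-VV^\dagger$. Define
\[
\beta_K(M,M')=V^\dagger(M\otimes I)\,\Pi K\Pi\,(M'\otimes I)V,\qquad \mathcal B=\{\beta_K:\|K\|\le1\}.
\]
For a channel $T$ from a qubit to $B\otimes B$, define $\Lambda_T(M,M')=T^\dagger(M\otimes M')$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(A)] $|F(\Lambda_0+\beta)|\le\Delta$ for all $\beta\in\mathcal B$.
\item[(B)] For each bilinear map $L$ there is a constant $C_L$ such that $|F(\Lambda_T+wL)|\le e^{C_L|w|m}$ for all channels $T$ and all $w\in\mathbb C$.
\item[(C)] If $\dim E=2(\dim B)^3$ and both marginals of $T$ are $\N$, then $\Lambda_T-\Lambda_0\in\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) The operator $G=VV^\dagger+\Pi K\Pi$ is a contraction. Omitting identity factors,
\[
F(\Lambda_0+\beta_K)=\bra\xi(V^\dagger)^{\otimes m}\,\mathbf A\,G^{\otimes m}\,\mathbf A^\dagger\,V^{\otimes m}\ket\xi,
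\]
which has magnitude at most $\|\mathbf A\|^2$.

(B) Call a bilinear map \emph{split} if it has the form $X^\dagger(M\otimes M'\otimes I)Y$ for contractions $X$ and $Y$. A tensor product of split maps is split. If such a product replaces $\Lambda^{\otimes m}$ in the definition of $F$, the sum becomes
\[
\sum_{i,i',j}\big\langle (I\otimes A_{i'j}\otimes I)X\xi_i,\ (A_{ij}\otimes I\otimes I)Y\xi_{i'}\big\rangle .
\]
By Cauchy--Schwarz and $\sum A_{ij}^\dagger A_{ij}\le I$, its magnitude is at most one.

The map $\Lambda_T$ is split by Stinespring's theorem. The maps that multiply one matrix entry of $M$, one matrix entry of $M'$ and one matrix unit are split, and they span all bilinear maps. Write $L$ as a combination of these with coefficients $c_r$, and put $C_L=\sum|c_r|$. Expanding $(\Lambda_T+wL)^{\otimes m}$ gives the bound $(1+C_L|w|)^m$.

(C) Write $E=B\otimes E'$ with $\dim E'=2(\dim B)^2$. Let $U:\mathbb C^2\to B\otimes B\otimes E'$ be a Stinespring isometry of $T$, and let $\mathsf S$ swap the two copies of $B$. Both $U$ and $\mathsf SU$ dilate $\N$. Hence $U=(I\otimes u_1)V$ and $\mathsf SU=(I\otimes u_2)V$ for unitaries $u_1,u_2$ on $E$. The unitary $G=(I\otimes u_1^\dagger)\mathsf S(I\otimes u_2)$ satisfies
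\[
GV=V,\qquad \Lambda_T(M,M')=V^\dagger(M\otimes I)G(M'\otimes I)V.
\]
The first identity gives $G=VV^\dagger+\Pi G\Pi$, and so $\Lambda_T=\Lambda_0+\beta_G$.
\end{proof}

\begin{lemma}\label{lem:circles}
Let $f$ be a polynomial with $|f|\le\Delta$ on the closed unit disc. Let $0<a<1$ and $0<r\le\min\{a,1/2\}$. If $|f(z)|\le\Delta'$ whenever $|z-a|\le4r(1-a)$, then
\[
|f(0)|\le(\Delta')^\theta\Delta^{1-\theta},\qquad\theta=\frac{\log(1/a)}{\log(1/r)}.
\]
\end{lemma}
\begin{proof}
The disc automorphism $\varphi(\zeta)=(a-\zeta)/(1-a\zeta)$ has $\varphi(a)=0$. For $|\zeta|=r$ it satisfies $|\varphi(\zeta)-a|=r(1-a^2)/|1-a\zeta|\le4r(1-a)$. Apply Hadamard's three-circles theorem to $f\circ\varphi$ with radii $r$, $a$ and $1$.
\end{proof}

\subsubsection{Antidegradable Noise: Proof of (i)}
Choose $T$ with both marginals $\N$. Put $\tau=\Lambda_T-\Lambda_0$, $f(z)=F(\Lambda_0+z\tau)$ and $C=\max\{1,C_\tau\}$. By Lemma~\ref{lem:F}, $|f|\le\Delta$ on the unit disc and $|f(z)|\le e^{C|z-1|m}$.

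Let $s=\min\{1/2,\ln d/(8Cm)\}$, and use Lemma~\ref{lem:circles} with $a=1-s$ and $r=1/4$. The small disc lies within distance $2s$ of $1$, where $|f|\le d^{1/4}\le\Delta^{1/2}$. Since $\theta\ge s/2$, it follows that $|f(0)|\le\Delta^{1-s/4}$.

\subsubsection{Amplitude Damping: Proof of (ii)}
Use the dilation $V\ket0=\ket{00}$, $V\ket1=\sqrt q\ket{10}+\sqrt{1-q}\ket{01}$. Let $T$ be the channel that applies
\[
\ket0\mapsto\ket{000},\qquad\ket1\mapsto\sqrt q\ket{100}+\sqrt q\ket{010}+\sqrt{1-2q}\ket{001}
\]
and discards the third qubit. Its marginals are both $\mathcal A_q$. Put
\[
\ket\phi=\sqrt{1-q}\ket{10}-\sqrt q\ket{01},\qquad K=\ket{11}\bra{11}-\ket\phi\bra\phi,\qquad a=\frac q{1-q}=2^{-\ell}.
\]
The claim is that
\begin{equation}\label{eq:damp}
\Lambda_T-\Lambda_0=a\,\beta_K.
\end{equation}
Check it on the basis $I$, $\sigma_-=\ket0\bra1$, $\sigma_+=\ket1\bra0$, $\nu=\ket1\bra1$. Both sides vanish if either argument is $I$. For the right side, use
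\[
\Pi\sigma_-V=0,\qquad\Pi\sigma_+V=\sqrt{1-q}\,\big(\ket\phi\bra0+\ket{11}\bra1\big),\qquad\Pi\nu V=\sqrt{q(1-q)}\,\ket\phi\bra1.
\]
For the left side, $\N^\dagger(\sigma_\pm)=\sqrt q\,\sigma_\pm$ and $\N^\dagger(\nu)=q\nu$. The map $\Lambda_T$ equals $q\nu$ on $(\sigma_-,\sigma_+)$ and $(\sigma_+,\sigma_-)$, and vanishes on the other seven pairs. Both sides of \eqref{eq:damp} therefore take the values
\[
(\sigma_-,\sigma_+)\mapsto q(2\nu-I),\quad(\sigma_-,\nu)\mapsto-q^{3/2}\sigma_-,\quad(\nu,\sigma_+)\mapsto-q^{3/2}\sigma_+,\quad(\nu,\nu)\mapsto-q^2\nu,
\]
and vanish on the remaining five pairs.

Now put $f(z)=F(\Lambda_0+z\beta_K)$ and $C=\max\{1,C_{\beta_K}\}$. Lemma~\ref{lem:F} gives $|f|\le\Delta$ on the unit disc and $|f(z)|\le e^{C|z-a|m}$. Lemma~\ref{lem:circles}, with $r=\min\{a,1/(4Cm)\}$ and $\Delta'=e$, proves (ii).

\subsubsection{Noise With a Depolarizing Component: Proof of (iii)}
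Take $E$ as in Lemma~\ref{lem:F}(C). By \eqref{eq:interior}, there is a channel $T$ with both marginals $\N$ and a positive definite Choi matrix: mix a two-output channel for $\N'$ with the maximally mixed output on $B\otimes B$. Put $\tau=\Lambda_T-\Lambda_0$.

Let $\mathcal V$ be the complex space of bilinear maps that vanish when either argument is $I$. Let $\mathcal V_{\mathbb R}$ be its real subspace defined by $L(M^\dagger,M'^\dagger)=L(M,M')^\dagger$, so that $\mathcal V=\mathcal V_{\mathbb R}\oplus i\mathcal V_{\mathbb R}$. The set $\mathcal B\subset\mathcal V$ is convex and is closed under multiplication by scalars of modulus at most one.

For all sufficiently small $L\in\mathcal V_{\mathbb R}$, the map $\Lambda_T+L$ still comes from a channel with both marginals $\N$. Lemma~\ref{lem:F} then gives
\begin{equation}\label{eq:realpiece}
\tau+L\in\mathcal B,\qquad|F(\Lambda_T+L)|\le1.
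\end{equation}

\emph{The point $\tau$ is interior to $\mathcal B$ in $\mathcal V$.} Otherwise there is a supporting hyperplane at $\tau$. Since $\mathcal B$ is invariant under phases, this gives a nonzero complex linear functional $\psi$ with $|\psi(\beta)|\le|\psi(\tau)|$ on $\mathcal B$. By \eqref{eq:realpiece}, $|\psi(\tau)\pm\psi(L)|\le|\psi(\tau)|$ for small $L\in\mathcal V_{\mathbb R}$. The parallelogram law forces $\psi(L)=0$. So $\psi$ vanishes on $\mathcal V_{\mathbb R}$ and hence on $\mathcal V$, a contradiction.

Choose a basis $L_1,\dots,L_h$ of $\mathcal V_{\mathbb R}$, scaled so that $\tau+\sum\zeta_jL_j\in\mathcal B$ for complex $|\zeta_j|\le1$, and so that \eqref{eq:realpiece} holds for $L=\sum\zeta_jL_j$ when these $\zeta_j$ are real. The function $F(\Lambda_T+\sum\zeta_jL_j)/\Delta$ is at most $1$ in magnitude on the polydisc, and at most $1/\Delta$ on the real cube.

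The two-constants theorem \cite{Ransford} has the following consequence. If a polynomial is bounded by $1$ on the unit disc and by $\delta\le1$ on $[-1,1]$, then it is bounded by $\delta^{1/3}$ for $|\zeta|\le1/2$. Indeed, the diameter has harmonic measure $1-\frac2\pi|\arg\frac{1+\zeta}{1-\zeta}|$ in either half disc, and this is at least $1-\frac4\pi\arctan\frac12>\frac13$. Applying this to one variable at a time gives
\begin{equation}\label{eq:nbhd}
\Big|F\Big(\Lambda_T+\sum_j\zeta_jL_j\Big)\Big|\le\Delta^{1-3^{-h}}\qquad\text{whenever all }|\zeta_j|\le1/2.
\end{equation}

Finally, choose $0<a<1$ with $\tau/a\in\mathcal B$, and put $f(z)=F(\Lambda_0+z\tau/a)$. Then $|f|\le\Delta$ on the unit disc, and \eqref{eq:nbhd} holds on a disc around $z=a$ whose radius depends only on $\N$. Lemma~\ref{lem:circles} gives $|f(0)|\le\Delta^{1-3^{-h}\theta}$, where $h$ and $\theta>0$ depend only on $\N$. This completes the proof of Proposition~\ref{prop:array}. \qed

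\subsection{From Arrays to Classifiers}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Let $d$ be sufficiently large, $D=\lfloor d/2\rfloor$ and $\log d\le m\le d^{1/3}$. If there is a universal encoding for $\N$ on $m$ qubits and $\kappa$ is admissible for $(\N,m,d)$, then
\[
(D/m)^{\kappa/2}\le600\,m.
\]
\end{proposition}

The proof uses the noncommutative Khintchine inequality \cite{Buchholz}. For even $p$, independent uniform signs $\omega_i$ and complex matrices $X_i$ of a common shape,
\begin{equation}\label{eq:NCK}
\E\Big\|\sum_i\omega_iX_i\Big\|_p^p\le p^{p/2}\Big(\Big\|\sum_ie_i\otimes X_i\Big\|_p^p+\Big\|\sum_ie_i^T\otimes X_i\Big\|_p^p\Big),
\end{equation}
where $\|\cdot\|_p$ is the Schatten norm.

\begin{proof}
\textbf{A hard distribution.} Choose independently and uniformly $u,v\in\{\pm1\}^D$, a permutation $\pi$ of $[D]$ and a label $y\in\{\pm1\}$. Let $\eta_1,\dots,\eta_D$ be further independent signs with mean $1/2$. Set
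\[
x=\frac{(u,v)}{\sqrt{2D}},\qquad w_i=y\,\eta_iu_iv_{\pi(i)},\qquad W=\sum_{i=1}^Dw_i\big(e_ie_{D+\pi(i)}^T+e_{D+\pi(i)}e_i^T\big),
\]
with a zero coordinate appended if $d$ is odd. Then $\|W\|=1$ and $x^TWx=\frac yD\sum_i\eta_i$. By Hoeffding's inequality, $y\,x^TWx\ge1/4$ except with probability $e^{-D/32}$.

Let $M_{\pi,w}$ be the difference of the two measurement operators used for $W$. It is a Hermitian contraction. For large $d$, universality implies
\begin{equation}\label{eq:bias}
\E\big[y\tr\big(\rho_x\Phi(M_{\pi,w})\big)\big]\ge\tfrac13-2e^{-D/32}\ge\tfrac14.
\end{equation}

\textbf{Fourier expansion.} Write $M_{\pi,w}=\sum_{S\subseteq[D]}w_S\widehat M_\pi(S)$, where $w_S=\prod_{i\in S}w_i$. The coefficients are Hermitian, and Parseval's identity gives $\sum_S\widehat M_\pi(S)^2\le I$. Given $u$, $v$ and $\pi$, the mean of $yw_S$ is $2^{-|S|}u_Sv_{\pi(S)}$ for odd $|S|$, and is zero otherwise.

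Put $\omega=(u,v)$. For $S,S'\subseteq[D]$ of the same size $k$, and $U=S\cup(D+S')$, define
\[
H_U=\E_\pi\big[\mathbf 1_{\pi(S)=S'}\,\widehat M_\pi(S)\big]=\binom Dk^{-1}\E\big[\widehat M_\pi(S)\,\big|\,\pi(S)=S'\big].
\]
Let $H_U=0$ for all other $U\subseteq[2D]$, and put $Y_k=\sum_{|U|=2k}\omega_U\Phi(H_U)$. The state $\rho_x$ depends only on $\omega$, so \eqref{eq:bias} gives
\begin{equation}\label{eq:levels}
\tfrac14\le\sum_{k\ge1}2^{-k}\,\E\|Y_k\|.
\end{equation}
Operator convexity of the square gives
\begin{equation}\label{eq:parseval}
\sum_{|U|=2k}H_U^2\le\binom Dk^{-1}\E_\pi\sum_{|S|=k}\widehat M_\pi(S)^2\le\binom Dk^{-1}I.
\end{equation}

\textbf{High degrees.} Since $\Phi$ is unital and completely positive, $\Phi(H)^2\le\Phi(H^2)$ for Hermitian $H$. Thus
\[
\E\|Y_k\|^2\le\E\tr Y_k^2=\sum_{|U|=2k}\tr\Phi(H_U)^2\le2^m.
\]
The terms with $k>m$ contribute at most $2^{-m/2}\le1/8$ to \eqref{eq:levels}.

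\textbf{Low degrees.} Fix $1\le k\le m$. Give each element of $[2D]$ an independent uniform color from $[2k]$. For a coloring $\chi$, let $Y^\chi$ be the part of $Y_k$ coming from sets $U$ with one element of each color. Each $U$ is retained with probability $(2k)!/(2k)^{2k}\ge e^{-2k}$, so
\[
\E\|Y_k\|\le e^{2k}\max_\chi\E\|Y^\chi\|.
\]
Fix $\chi$ with no empty color class, since otherwise $Y^\chi=0$. The matrix $Y^\chi$ is linear in the signs of each color separately. Applying \eqref{eq:NCK} to one color at a time gives
\[
\E\|Y^\chi\|_p^p\le p^{kp}\sum_{\alpha\subseteq[2k]}\|\mathbf Y_\alpha\|_p^p.
\]
Here $\mathbf Y_\alpha$ is a block matrix. A row index in $\mathcal I$ chooses one element of each color in $\alpha$, and a column index in $\mathcal J$ chooses one element of each other color. The corresponding block is $\Phi(H_U)$, where $U$ is the set of all chosen elements.

Put $\Delta=(D/k)^k$. The product $|\mathcal I||\mathcal J|$ is the product of the $2k$ color class sizes, which sum to $2D$. It is therefore at most $\Delta^2$, and $\min(|\mathcal I|,|\mathcal J|)\le\Delta$. Also
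\[
\sqrt d\le(D/m)^k\le\Delta\le\binom Dk.
\]
No set $U$ occurs twice in $\mathbf Y_\alpha$. By \eqref{eq:parseval}, the array with entries $\Delta^{1/2}H_U$ is normalized, so \eqref{eq:adm} gives $\|\mathbf Y_\alpha\|\le\sqrt e\,\Delta^{-\kappa/2}$.

The rank of $\mathbf Y_\alpha$ is at most $2^m\Delta$. Take $p=2m$. Since $k\le m$ and $\Delta\le d^k\le2^{mk}$, one has $(4^k2^m\Delta)^{1/p}\le2^{(k+3)/2}\le4^k$. Hence
\[
\E\|Y^\chi\|\le(2m)^k4^k\sqrt e\,\Delta^{-\kappa/2},
\qquad\text{and so}\qquad
2^{-k}\E\|Y_k\|\le2\Big(30\,m\,(D/m)^{-\kappa/2}\Big)^k.
\]
If $(D/m)^{\kappa/2}>600m$, the low degrees contribute at most $2\sum_{k\ge1}20^{-k}=2/19$. As $2/19+1/8<1/4$, this contradicts \eqref{eq:levels}.
\end{proof}

\subsection{The Lower Bounds}
Put $m=\max\{m_\N(d),\lceil\log d\rceil\}$. Adding idle qubits gives a universal encoding on exactly $m$ qubits. Each bound derived below exceeds $\lceil\log d\rceil$ for large $d$, so it applies to $m_\N(d)$ itself. If $m>d^{1/3}$ there is nothing to prove. Otherwise $D/m\ge\sqrt d$, and Proposition~\ref{prop:reduction} gives
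\begin{equation}\label{eq:final}
d^{\kappa/4}\le600\,m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Insert Proposition~\ref{prop:array}(i) into \eqref{eq:final}. Either $m\ge d^{1/32}/600$, or $m\ln(600m)\ge\ln^2d/(128C)$. In both cases $m=\Omega(\log^2d/\log\log d)$.

Under \eqref{eq:interior}, Proposition~\ref{prop:array}(iii) makes $\kappa$ a positive constant, so $m=d^{\Omega(1)}$. For $\lambda<2/3$, the identity $\mathcal D_\lambda=\frac{3\lambda}2\mathcal D_{2/3}+(1-\frac{3\lambda}2)\mathcal R$ has the form \eqref{eq:interior}. The polynomial upper bound is the basis encoding of Section~\ref{sec:standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
The upper bounds were proved in Section~\ref{sec:code}. The lower bound in (a) is in Section~\ref{sec:standard}, and the one in (b) follows from Theorem~\ref{thm:anti}.

For (c), by \eqref{eq:rail} it suffices to take $\N=\mathcal A_q$. Assume $\log m\le\sqrt{\ell\log d}$, since otherwise the bound holds. Then $\log(D/m)=(1-o(1))\log d$. As $m\to\infty$, the value $\kappa=\ell/\log(4Cm)$ is admissible for large $d$. Proposition~\ref{prop:reduction} now gives
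\[
\big(\tfrac12-o(1)\big)\,\ell\log d\le\log(4Cm)\log(600m)=(1+o(1))\log^2m.\qedhere
\]
\end{proof}

\section{Conclusion}

\subsection{Discussion}
None of the three standard encodings is close to optimal under loss when there are many features. Basis and rotation encoding are limited by their lack of entanglement. Amplitude encoding needs polynomially many shots at any fixed noise level. The concatenated one-hot encoding uses $d^{o(1)}$ qubits at every fixed loss rate, and for $q<1/2$ the logarithm of its size is within a factor $2\sqrt2+o(1)$ of the optimum. Its successful blocks return $\ket x$ exactly, so any circuit built for amplitude encoding, including a swap test, can use them unchanged.

Quantum capacity alone does not determine the cost of an encoding. The channels $\mathcal E_{1/2}$, $\mathcal E_{1/3}$ and $\mathcal D_{1/2}$ all have zero quantum capacity. Their costs are respectively polylogarithmic, $2^{\Theta(\sqrt{\log d})}$ and polynomial. A one-hot code works under loss because loss never creates excitations. Theorem~\ref{thm:anti} shows that no other encoding can replace it once any fixed depolarizing component is mixed into an antidegradable channel.

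The results are asymptotic and assume ideal preparation and measurement, so they do not predict the two-qubit accuracies in \cite{Munikote}. They count qubits rather than gates. The lower bounds use classifiers of high rank, and do not apply to swap-test scores of rank two taken alone.

\subsection{Future Work}
Three quantitative gaps remain: the constant between $1/\sqrt2$ and $2$ in Theorem~\ref{thm:loss}(c), the factor $\log\log d$ at $q=1/2$, and the exact exponent for depolarizing noise. The lower bounds also do not cover channels that have zero quantum capacity without being antidegradable. Another question is whether the same phases appear when the class state of a swap test passes through the noise along with the data.

\subsection{Acknowledgements}
Several ideas here come from earlier work. The hard distribution and its Fourier expansion adapt the classical hidden matching argument of \cite{GKKRW}. Comparing two placements of one decoder on a two-output channel is the method of \cite{Kondra,CAS}, and expanding around a coupling in which the placements are disjoint is close to Friedgut's treatment of intersecting families \cite{Friedgut}. Single-excitation erasure codes appear in \cite{Faist,CAS}, and the $\sqrt m$ scale at $q=1/2$ is familiar from \cite{MW}. Iterating the Khintchine inequality is due to Haagerup and Pisier \cite{HP}; see also \cite{BLNH}.

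\end{document}
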